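\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,latexsym}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\ct}{ct}
\numberwithin{equation}{section}

\begin{document}

\title[Hopf rigidity from one boundary point]
{Hopf rigidity from one boundary point for convex billiards on surfaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A boundary point of a convex billiard table is a pole if no point is conjugate to it. Bialy proved that a table of constant curvature all of whose boundary points are poles is a disc. We show that one pole is enough, provided it is a point where the boundary is least curved. This holds for every table in the plane, and for tables with geodesic curvature at least $10$ on the hemisphere and the hyperbolic plane. For tables of any size we show that it is enough to have poles along half of the boundary or, in the analytic case, infinitely many poles.
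\end{abstract}

\maketitle

\section{Introduction and the results}

Let $S$ be the hemisphere, the Euclidean plane or the hyperbolic plane, of curvature $K=1,0,-1$. Throughout the paper $\gamma\subset S$ is a simple closed convex curve of class $C^2$ with positive geodesic curvature $k$. Its length is $P$ and it bounds a table of area $A$.

The billiard analogue of E.~Hopf's theorem \cite{H} says that if no billiard configuration has conjugate points, then $\gamma$ is a geodesic circle. It was proved by Bialy, in \cite{B1} for $K=0$ and in \cite{B2} for $K=\pm1$. The second proof builds on Wojtkowski's use of the mirror formula \cite{W}. Later work has relaxed the hypothesis in two directions. The effective estimates of \cite{B3,BT,B4} bound the distance from $\gamma$ to a circle by the measure of the set of orbits that are not locally maximizing. In the plane, ellipses have been characterized by a foliation of part of the phase cylinder by invariant curves: by Bialy and Mironov \cite{BM} for centrally symmetric tables, and in the recent preprints \cite{O1,O2} for smooth tables and an arbitrarily thin collar of the boundary. All these results use a two-dimensional set of orbits. Smaller sets of orbits are known to suffice in perturbative settings, see \cite{KS}.

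In this paper we obtain rigidity from the one-parameter family of orbits issuing from a single point. There is then no invariant measure to integrate against. We integrate over the initial angle instead. The invariance of the measure is replaced by the fact that the $j$-th reflection point goes $j$ times around $\gamma$, and the isoperimetric inequality is replaced by a convexity argument.

We fix the terminology. Let $x\in\mathbf R$ be a lifted arc-length parameter on $\gamma$, and for $0\le y-x\le P$ let $L(x,y)$ be the distance between the corresponding points. Billiard configurations are the extremals $\{x_j\}$ of $\sum L(x_j,x_{j+1})$ with $0<x_{j+1}-x_j<P$. We write $\phi_j\in(0,\pi)$ for the angle between $\gamma$ and the chord leaving $x_j$. Jacobi fields are the solutions of
\begin{equation}\label{Jacobi}
b_{j-1}\xi_{j-1}+a_j\xi_j+b_j\xi_{j+1}=0,
\end{equation}
$$a_j=L_{22}(x_{j-1},x_j)+L_{11}(x_j,x_{j+1}),\qquad b_j=L_{12}(x_j,x_{j+1}),$$
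where subscripts of $L$ denote partial derivatives. Points $x_m,x_n$ are \emph{conjugate} if a non-zero Jacobi field vanishes at both. We call $x_0$ a \emph{pole} if no $x_n$, $n\geq1$, is conjugate to $x_0$ along any configuration starting at $x_0$. Thus the hypothesis of \cite{B1,B2} is that every point of $\gamma$ is a pole.

Our main result is the following.

\begin{theorem}\label{main}
Assume that $K=0$, or that $K=\pm1$ and $k\geq10$. If one of the points where $k$ attains its minimum is a pole, then $\gamma$ is a geodesic circle.
\end{theorem}

\begin{corollary}\label{cor}
Assume that $K=0$, or that $K=\pm1$ and $k\ge10$. Let $x_0$ be a minimum point of $k$. Then $\gamma$ is a geodesic circle in each of the following cases:
\begin{enumerate}[(a)]
\item every orbit starting at $x_0$ lies on a continuous non-contractible invariant curve;
\item for all $0<p<q$, some longest inscribed $q$-gon of winding number $p$ has a vertex at $x_0$.
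\end{enumerate}
\end{corollary}

Theorem \ref{main} follows from an inequality which needs only finitely many reflections. Put $k_0=\min k$, and let $A_0$ be the area bounded by a circle of geodesic curvature $k_0$. The table fits inside such a circle, so $A\le A_0$, with equality only if $\gamma$ is that circle.

\begin{theorem}\label{effective}
Assume that $K=0$, or that $K=\pm1$ and $k\ge10$. Let $x_0$ be any point of $\gamma$ and let $N\geq1$. If $x_{-N-1}$ and $x_{N+1}$ are not conjugate along any configuration passing through $x_0$, then
$$\frac{k(x_0)}{k_0}\ \geq\ 1+\frac{k_0^2(A_0-A)}{100}-\frac1N .$$
\end{theorem}

The next theorem strengthens \cite{B2} with no restriction on the size of the table.

\begin{theorem}\label{anysize}
For any $K\in\{0,\pm1\}$, the curve $\gamma$ is a geodesic circle in each of the following cases:
\begin{enumerate}[(a)]
\item some chord, orthogonal to $\gamma$ at one of its ends, cuts off a closed arc consisting of poles;
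\item $\gamma$ is real analytic and has infinitely many poles.
\end{enumerate}
\end{theorem}

We add three remarks.

1. The position of the pole in Theorem \ref{main} matters. In an ellipse of $S$, every orbit starting at an end of the major axis, other than the axis itself, is tangent to a confocal ellipse (see \cite{V}) and so lies on an invariant curve. These orbits are maximizing, and so is their limit, the axis. Hence the two points of \emph{greatest} curvature of an ellipse are poles. This also shows that two poles would not suffice in Theorem \ref{anysize}(b).

2. We expect Theorem \ref{main} to hold without the condition $k\geq10$, but we have not proved this. On the hyperbolic plane the curvature at a pole exceeds $1$ by Theorem \ref{mirrorthm}. So the cases left open are $0<k_0<10$ on the hemisphere and $1<k_0<10$ on the hyperbolic plane. The constant $10$ is not optimized, but the concavity property \eqref{concave} used in the proof does fail for large tables.

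3. Poles of two-dimensional tori and of twist maps were studied by Bangert \cite{Ba2}, who showed that a pole produces invariant curves of all rotation numbers. Innami \cite{I} developed this geometry of geodesics for plane billiards. Section \ref{s:pole} is close in spirit to these works and uses the standard cut-and-paste arguments of Aubry--Mather theory \cite{Ba1}. The Wronskian series in Section \ref{s:ineq} is the discrete form of the one used by Green \cite{G}. The angle $\theta_j$ of Section \ref{s:mirror} is a substitute, on a curved surface, for the direction of a line used as a coordinate in \cite{BM}.

The paper is arranged as follows. Section \ref{s:mirror} contains the mirror formula for the beam issuing from a point. Section \ref{s:pole} gives equivalent descriptions of poles, and Section \ref{s:ineq} derives a mirror inequality at a pole. Theorem \ref{anysize} is proved in Section \ref{s:any}. Theorems \ref{effective} and \ref{main} are proved in Section \ref{s:one}.

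\section{Mirror formula}\label{s:mirror}

Here $K$ may be any real number. Let $\sn$ be the solution of $Y''+KY=0$ with $Y(0)=0$, $Y'(0)=1$. Put
$$\cs=\sn',\qquad \tn=\sn/\cs,\qquad \ct=1/\tn,\qquad D(u)=1+Ku^2.$$
For $t=\tn(L/2)$ we have
\begin{equation}\label{trig}
\sn L=\frac{2t}{D(t)},\qquad \ct L=\frac1{\sn L}-Kt .
\end{equation}
If the chord from $x$ to $y$ meets $\gamma$ at the angles $\phi$ and $\psi$, then $L_1=-\cos\phi$, $L_2=\cos\psi$ and (see \cite{B2})
\begin{equation}\label{second}
\begin{gathered}
L_{11}=\ct L\,\sin^2\phi-k(x)\sin\phi,\qquad
L_{22}=\ct L\,\sin^2\psi-k(y)\sin\psi,\\
L_{12}=\frac{\sin\phi\sin\psi}{\sn L}.
\end{gathered}
\end{equation}

Fix $x_0$ and regard the configuration starting there as a function of $\phi=\phi_0$. A prime denotes $d/d\phi$. The function $x_j(\phi)$ is $C^1$ on $(0,\pi)$ and continuous on $[0,\pi]$, and it runs from $x_0$ to $x_0+jP$. The sequence $x_j'$ is a Jacobi field vanishing at $j=0$. Hence, for $j\geq1$, if $x_j$ is never conjugate to $x_0$ then $x_j'>0$.

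Write $k_j=k(x_j)$ for $j\geq1$. Let $\ell_j=L(x_j,x_{j+1})$ and $t_j=\tn(\ell_j/2)$. Let $\alpha_j$ be the area between the $j$-th chord and the arc $[x_j,x_{j+1}]$. Put
$$J_j=x_j'\sin\phi_j,\qquad \Lambda_j=\frac{J_j+J_{j+1}}{\sn \ell_j},$$
and define angles $\theta_j$ by
\begin{equation}\label{theta}
\theta_0=\phi-\frac K2\alpha_0,\qquad
\theta_j-\theta_{j-1}=2\phi_j-\frac K2(\alpha_{j-1}+\alpha_j).
\end{equation}
In the plane, $\theta_j$ is the direction of the $j$-th chord.

\begin{lemma}\label{beam}
We have $J_0=0$, $J_1=\sn \ell_0$, $\Lambda_0=1$, and
\begin{align}
\Lambda_{j-1}+\Lambda_j&=J_j\Bigl(\frac{2k_j}{\sin\phi_j}+Kt_{j-1}+Kt_j\Bigr), & j&\geq1,\label{mirror}\\
\theta_j'&=\Lambda_j/D(t_j), & j&\geq0.\label{thetaprime}
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi(x)=\int_{x_0}^xk$. Differentiate $\cos\phi_j=-L_1(x_j,x_{j+1})$ and $\cos\phi_{j+1}=L_2(x_j,x_{j+1})$. By \eqref{trig} and \eqref{second},
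\begin{align*}
(\Psi(x_j)+\phi_j)'&=\Lambda_j-Kt_jJ_j,\\
(\Psi(x_{j+1})-\phi_{j+1})'&=\Lambda_j-Kt_jJ_{j+1}.
\end{align*}
The first equation with $j=0$ gives $\Lambda_0=1$, that is $J_1=\sn\ell_0$. Adding the two equations belonging to the point $x_j$ gives \eqref{mirror}.

By the Gauss--Bonnet formula, $\Psi(x_{j+1})-\Psi(x_j)=\phi_j+\phi_{j+1}-K\alpha_j$. Comparing with \eqref{theta} we get
$$2\theta_j=(\Psi(x_j)+\phi_j)+(\Psi(x_{j+1})-\phi_{j+1}).$$
Therefore $\theta_j'=\Lambda_j(1-\frac12Kt_j\sn\ell_j)=\Lambda_j/D(t_j)$.
\end{proof}

\section{The condition of being a pole}\label{s:pole}

Extend $L$ to $\mathbf R^2$ by $L=y-x$ for $y\le x$ and $L=P-(y-x)$ for $y\geq x+P$. The extension is $C^1$ and invariant under $(x,y)\mapsto(x+P,y+P)$. Its first derivatives are uniformly continuous and at most $1$ in absolute value, and $L_1$ is non-decreasing in $y$. Put
$$h_q(x,y)=\max\Bigl\{\sum_{j=0}^{q-1}L(x_j,x_{j+1}):\ x_0=x,\ x_q=y\Bigr\}.$$
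The maximum is attained, because $L\to-\infty$ as $|y-x|\to\infty$. A sequence realizing it is called a \emph{maximizer}. The function $h_q$ is $1$-Lipschitz in each variable.

Each of $-L_1$ and $L_2$ equals $1$ exactly when $y-x\le0$, and equals $-1$ exactly when $y-x\geq P$. So if one step of a maximizer is $\le0$, or $\geq P$, then all its steps are. Consequently a maximizer with $0<y-x<qP$ is a billiard segment.

Replacing two maximizers by their termwise minimum and maximum, and using the monotonicity of $L_1$, we get
\begin{equation}\label{super}
h_q(x,y)+h_q(\tilde x,\tilde y)\geq h_q(x,\tilde y)+h_q(\tilde x,y)
\qquad\text{for } x\le\tilde x,\ y\le\tilde y .
\end{equation}
For $0\le p\le q$ let
$$F_{p,q}(x)=h_q(x,x+pP),\qquad M_{p,q}=\max F_{p,q},\qquad Z_{p,q}=\{F_{p,q}=M_{p,q}\}.$$
For $0<p<q$, the set $Z_{p,q}$ consists of the vertices of the longest inscribed $q$-gons of winding number $p$. A maximizer for $F_{p,q}(x)$ will be called a \emph{maximal loop} at $x$. We first recall some standard facts, with their short proofs.

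\begin{lemma}\label{standard}
\begin{enumerate}[(i)]
\item A billiard configuration all of whose segments are maximizers has no conjugate points.
\item $M_{np,nq}=nM_{p,q}$ for all $n\geq1$.
\item If $0<p<q$ and $x\in Z_{p,q}$, then the maximal loop at $x$ is unique and depends continuously on $x\in Z_{p,q}$. It extends to a periodic billiard configuration whose points lie in $Z_{p,q}$ and whose segments are maximizers.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a Jacobi field vanishing at $m<n$, and replace it by zero outside $[m,n]$. The second variation of a longer segment is semi-definite and vanishes on this sequence. So the sequence is in its kernel, and \eqref{Jacobi} at $j=n$ gives $\xi_{n-1}=0$. Hence the field is zero.

(ii) Put $h(x,y)=h_q(x,y+pP)$ and consider a closed chain $y_0,\dots,y_n=y_0$. If $z$ is its largest point and $u,v$ are the neighbours of $z$, then \eqref{super} gives $h(u,z)+h(z,v)\le h(u,v)+M_{p,q}$. By induction $\sum h(y_i,y_{i+1})\le nM_{p,q}$. The opposite inequality in (ii) is obtained by repeating a loop.

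(iii) By (ii), any concatenation of maximal loops at $x$ is a maximizer, hence a billiard segment. This gives uniqueness, periodicity and maximality of all segments. The action of the periodic configuration over a period does not depend on the starting point, so its points lie in $Z_{p,q}$. Continuity follows from uniqueness and compactness.
\end{proof}

\begin{theorem}\label{equivalent}
The following conditions on a point $x_0$ are equivalent:
\begin{enumerate}[(a)]
\item $x_0$ is a pole;
\item $x_0\in Z_{p,q}$ for all $0<p<q$;
\item every segment of every two-sided billiard configuration through $x_0$ is a maximizer.
\end{enumerate}
In particular, configurations through a pole have no conjugate points at all.
\end{theorem}

\begin{proof}
The implication (c)$\Rightarrow$(a) and the last statement follow from Lemma \ref{standard}(i).

(a)$\Rightarrow$(b). Each $x_n(\phi)$ is strictly increasing. So a billiard segment starting at $x_0$ is determined by its end point and its number of steps, and is therefore a maximizer. Fix $p,q$, write $F=F_{p,q}$, $M=M_{p,q}$, and let $h$ be as in the previous proof.

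Take the configuration with $x_q=x_0+pP$ and put $y_m=x_{mq}-mpP$. Then $y_0=y_1=x_0$. The sequence $\{x_{q+j}-pP\}_{j\geq0}$ is again a configuration starting at $x_0$. Since $x_{mq}(\phi)$ is increasing, $y_{m+1}-y_m$ has the sign of $\phi_q-\phi_0$ for every $m\geq1$. Thus $\{y_m\}$ is monotone.

Let $z$ lie between $y_m$ and $y_{m+1}$, where $m\geq1$. By \eqref{super},
$$h(y_m,z)+h(z,y_{m+1})\geq h(y_m,y_{m+1})+F(z).$$
The chains $y_0,y_1,\dots,y_{m+1}$ and $y_1,\dots,y_m,z,y_{m+1}$ have the same ends and the same number of links, and the first maximizes the sum of the values of $h$. Hence
$$F(z)\le h(y_0,y_1)=F(x_0).$$
If $\{y_m\}$ is unbounded, the points $z$ cover a whole period and $F(x_0)=M$. Otherwise $y_m$ converges to a point $y$ with $F(y)\le F(x_0)$, and
$$\sum_{m<n}h(y_m,y_{m+1})=nF(y)+o(n).$$
Comparison with the chain $y_0,z,\dots,z,y_n$, for a fixed $z\in Z_{p,q}$, shows that this sum is at least $nM-O(1)$. So again $F(x_0)=M$.

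(b)$\Rightarrow$(c). For a reduced fraction $r=p/q\in(0,1)$ let $\phi(r)$ be the angle at $x_0$ of the periodic configuration given by Lemma \ref{standard}(iii). Put $\phi(0)=0$ and $\phi(1)=\pi$. These values correspond to the one-step loops from $x_0$ to $x_0$ and to $x_0+P$. Being a maximizer is a closed condition, so it suffices to show that the angles $\phi(r)$ are dense in $[0,\pi]$.

By Lemma \ref{standard}(ii) and (b), the number
$$\beta(p/q)=M_{p,q}/q=h_q(x_0,x_0+pP)/q$$
depends only on $p/q\in[0,1]$. Passing to a common denominator we see that $\beta$ is $P$-Lipschitz. Let $r=p/q$ and $\tilde r=\tilde p/\tilde q$ be neighbours in the Farey sequence of order $n$. Then $q+\tilde q>n$, and the mediant of $r$ and $\tilde r$ is at distances $1/(q(q+\tilde q))$ and $1/(\tilde q(q+\tilde q))$ from them. Therefore
\begin{equation}\label{defect}
M_{p+\tilde p,q+\tilde q}-M_{p,q}-M_{\tilde p,\tilde q}\le\frac{2P}{q+\tilde q}<\frac{2P}{n}.
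\end{equation}
Concatenate the two maximal loops at $x_0$. The derivative of the action with respect to the junction point is $\cos\phi(r)-\cos\phi(\tilde r)$. Suppose that it is at least $\varepsilon$ in absolute value. As $L_1$ and $L_2$ are uniformly continuous, moving the junction point increases the action by a positive amount depending only on $\varepsilon$. For large $n$ this contradicts \eqref{defect}.

So along the Farey sequence of order $n$ the angle $\phi(r)$ goes from $0$ to $\pi$ in steps tending uniformly to zero as $n\to\infty$. This proves the density.
\end{proof}

\section{Mirror inequality}\label{s:ineq}

We now express the absence of conjugate points on both sides of $x_0$ in terms of the beam issuing from $x_0$.

\begin{theorem}\label{mirrorthm}
Suppose that $x_{-N-1}$ and $x_{N+1}$ are not conjugate along any configuration through $x_0$. Then $J_1,\dots,J_{N+1}$ are positive, and the function
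$$\sigma(\phi)=\ct\ell_0+\sum_{j=1}^{N}\frac{\sn\ell_j}{J_jJ_{j+1}}$$
satisfies
\begin{equation}\label{mirrorineq}
\sigma(\phi)+\sigma(\pi-\phi)\le\frac{2k(x_0)}{\sin\phi}.
\end{equation}
Moreover $\sigma\geq-Kt_0+\sum_{j=1}^NG_j$, where
\begin{equation}\label{G}
G_j=\frac1{J_j}\Bigl(\frac1{\Lambda_{j-1}}+\frac1{\Lambda_j}\Bigr)
=\frac{2k_j/\sin\phi_j+Kt_{j-1}+Kt_j}{\Lambda_{j-1}\Lambda_j}.
\end{equation}
\end{theorem}

\begin{proof}
In the variables $\eta_j=\xi_j\sin\phi_j$, the second variation is $-Q$, where by \eqref{second}
$$Q(\eta)=\sum_j\Bigl[\Bigl(\frac{2k(x_j)}{\sin\phi_j}-\ct\ell_{j-1}-\ct\ell_j\Bigr)\eta_j^2-\frac{2\eta_j\eta_{j+1}}{\sn\ell_j}\Bigr].$$
Consider $Q$ on sequences supported in $[-N,N]$. By assumption it is non-degenerate for every $\phi$. As $\phi\to0$ we have $\phi_j/\phi\to1$ and $\ell_j/\phi\to2/k(x_0)$ for each $j$, so that $\phi\, Q\to\frac12k(x_0)\sum(\eta_j-\eta_{j+1})^2$. By continuity $Q$ is positive definite for every $\phi$. In particular none of $x_1,\dots,x_{N+1}$ is ever conjugate to $x_0$, and $J_1,\dots,J_{N+1}>0$.

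Put $\eta_0=1$ and
$$\eta_j=J_j\sum_{i=j}^N\frac{\sn\ell_i}{J_iJ_{i+1}},\qquad 1\le j\le N+1.$$
The Wronskian $(\eta_jJ_{j+1}-\eta_{j+1}J_j)/\sn\ell_j$ equals $1$ for $0\le j\le N$. Since $J$ satisfies the Jacobi equation written in these variables, so does $\eta$ at $j=1,\dots,N$. Also $\eta_{N+1}=0$. Define $\eta_j$ for $j<0$ in the same way from the reversed configuration, which leaves $x_0$ at the angle $\pi-\phi$. Then only the index $0$ contributes to $Q(\eta)$:
\begin{align*}
0\le Q(\eta)&=\frac{2k(x_0)}{\sin\phi}-\ct\ell_{-1}-\ct\ell_0-\frac{\eta_{-1}}{\sn\ell_{-1}}-\frac{\eta_1}{\sn\ell_0}\\
&=\frac{2k(x_0)}{\sin\phi}-\sigma(\phi)-\sigma(\pi-\phi).
\end{align*}
For the last claim, note that
$$\ct\ell_0=-Kt_0+\frac1{J_1\Lambda_0},\qquad
\frac{\sn\ell_j}{J_jJ_{j+1}}=\frac1{\Lambda_j}\Bigl(\frac1{J_j}+\frac1{J_{j+1}}\Bigr).$$
Collect the terms containing $J_j$ and drop the positive term $1/(\Lambda_NJ_{N+1})$. The second equality in \eqref{G} is \eqref{mirror}.
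\end{proof}

\section{Proof of rigidity for tables of any size}\label{s:any}

We prove Theorem \ref{anysize}. It is enough to show that $Z_{p,q}=\mathbf R$ for all $0<p<q$. Indeed, by Theorem \ref{equivalent} no configuration then has conjugate points, and $\gamma$ is a circle by the theorem of \cite{B1,B2} quoted in the introduction. Reversing a loop shows that $F_{p,q}=F_{q-p,q}$, so we may assume $p/q\le1/2$. Write $Z=Z_{p,q}$. It is closed and contains all poles.

(a) Reversing the orientation if necessary, we may assume that the arc of poles is $[u,v]$, where $v$ is the end of the chord leaving $u$ at the angle $\pi/2$. Let $f:Z\to Z$ send a point to the next point of its maximal loop. By Lemma \ref{standard}(iii), $f$ is continuous.

At the pole $u$ all the functions $x_n(\phi)$ are increasing. Hence the angle $\phi(r)$ of the periodic configuration of rotation number $r$ through $u$ increases with $r$. A two-periodic orbit is orthogonal to $\gamma$, so $\phi(p/q)\le\phi(1/2)=\pi/2$ and $f(u)\le v$. Thus $[u,f(u)]\subset Z$.

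If $[f^{j-1}(u),f^j(u)]\subset Z$, then its image under $f$ is a connected subset of $Z$ containing $f^j(u)$ and $f^{j+1}(u)$. By induction $Z$ contains $[u,f^q(u)]=[u,u+pP]$, and so $Z=\mathbf R$.

(b) The set of accumulation points of $Z$ is closed and non-empty. We show that it is open. Let $y$ belong to it. By Lemma \ref{standard}(i) and (iii), the ends of the maximal loop at $y$ are not conjugate. By the implicit function theorem, the billiard loops close to this one form an analytic family, parametrized by the base point $x$ near $y$. Their length $l(x)$ is analytic.

For $x\in Z$ near $y$ the maximal loop belongs to this family, by continuity. So $l=M_{p,q}$ on a set accumulating at $y$, and therefore on a neighbourhood of $y$. That neighbourhood lies in $Z$. Hence $Z=\mathbf R$. \qed

\section{Proof of rigidity from one point}\label{s:one}

We prove Theorem \ref{effective}. Multiply all lengths by $k_0$. Then
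$$\min k=1,\qquad \kappa:=|K|\le\frac1{100},\qquad 0.99\le D\le1.01\ \text{ on }[0,1].$$
Put $E=A_0-A$ in these units. We must show that $k(x_0)\geq1+E/100-1/N$. In the plane every term below containing $K$ or $\kappa$ vanishes.

A circle of curvature $1$ has radius $R$, where $\tn R=1$ and $\sn R=(1+K)^{-1/2}$. A chord meeting it at the angle $\phi$ has length $L$ with $\tn(L/2)=\sin\phi$. It cuts off the area
$$a(\phi)=\int_0^\phi g(\sin\psi)\,d\psi,\qquad g(u)=\frac{2u^2}{D(u)},$$
because $\int_0^L\sn r\,dr=g(\tn(L/2))$.

We use Blaschke's rolling theorem, proved for the sphere and the hyperbolic plane by Karcher \cite{K}. It states that if $k\geq1$ and $1+K>0$, then for every $x\in\gamma$ the table lies in the disc $B_x$ of radius $R$ which is tangent to $\gamma$ at $x$ on the side of the table.

\begin{lemma}\label{rolling}
Let a chord of length $L$ make the angle $\phi$ with $\gamma$ at one of its ends $x$. Let $t=\tn(L/2)$, and let $\alpha$ be the area it cuts off on the side where $\phi$ is measured. Then
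$$0\le\sin\phi-t\le E,\qquad 0\le a(\phi)-\alpha\le E.$$
Moreover, for fixed $x$,
\begin{equation}\label{E}
0.49E\le\int_0^\pi(\sin^2\phi-t^2)\,d\phi\le0.52E .
\end{equation}
\end{lemma}

\begin{proof}
The inclusion of the table in $B_x$ gives $t\le\sin\phi$. In polar coordinates at $x$, the difference $a(\phi)-\alpha$ is the integral from $0$ to $\phi$ of the non-negative function
$$g(\sin\phi)-g(t)=\frac{2(\sin^2\phi-t^2)}{D(\sin\phi)D(t)},$$
whose integral over $(0,\pi)$ is $E$. This proves the bounds on $\alpha$ and \eqref{E}.

It remains to bound $\sin\phi-t$ from above. Let $y$ be the other end of the chord, and let $e\le 2R$ be the distance between the centres of $B_x$ and $B_y$. The geodesic $xy$ meets $B_x$ in a segment starting at $x$, of half-length $l$ with $\tn l=\sin\phi$. It meets $B_y$ in a segment ending at $y$, of half-length at least $L/2$. The midpoints of these segments are the orthogonal projections of the two centres, and they are at least $l-L/2$ apart.

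The projection does not increase lengths if $K\le0$. If $K>0$, the segment joining the centres stays within $2R$ of the geodesic, so its length is increased by a factor of at most $1/\cs 2R\le1.03$. Hence
$$\sin\phi-t\le1.01(l-L/2)\le1.05\,e.$$

The table lies in the lens $B_x\cap B_y$. This lens consists of two circular segments of area $a(\chi)$, where $\chi\le\pi/2$ and
$$z:=\cos\chi=\frac{\sn(e/2)}{\sn R}\geq0.49\,e.$$
The function $\arcsin z+z\sqrt{1-z^2}$ is concave on $[0,1]$, so it is at least $\pi z/2$. Therefore
$$E\geq A_0-2a(\chi)\geq\frac2{1.01}\int_\chi^{\pi-\chi}\sin^2\psi\,d\psi
=\frac2{1.01}\bigl(\arcsin z+z\sqrt{1-z^2}\bigr)\geq1.5\,e ,$$
and $\sin\phi-t\le E$ follows.
\end{proof}

From now on $s=\sin\phi$, $s_j=\sin\phi_j$ and $t=t_0$. Integrals without limits are taken over $\phi\in(0,\pi)$. Introduce
$$\delta(\phi)=\phi-\frac K2a(\phi),\qquad W(\phi)=sD(s),$$
so that $\delta'=1/D(s)$. We have
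$$\frac{d\log W}{d\delta}=\frac{W'}{s}=(1+3Ks^2)\cot\phi,$$
and this is a decreasing function of $\phi$ since $\kappa\le1/100$. Thus $\log W$ is concave as a function of $\delta$, and for all $\psi\in(0,\pi)$
\begin{equation}\label{concave}
s\log\frac{W(\psi)}{W(\phi)}\le W'(\phi)\bigl(\delta(\psi)-\delta(\phi)\bigr).
\end{equation}
The function $W$ increases from $0$ to $1+K$ and then decreases to $0$. Hence for measurable $\rho$
\begin{equation}\label{Wrho}
\Bigl|\int W'\rho\Bigr|\le1.01\,c\qquad\text{whenever } 0\le\rho\le c .
\end{equation}

For the circle, $\theta_j=(2j+1)\delta(\phi)$. We measure the deviation from this by
$$\tau_j=\theta_j-(2j+1)\delta(\phi),\qquad U_j=\frac{D(s)\,\theta_j'}{2j+1},\qquad m_j=\int W'\tau_j .$$
By \eqref{thetaprime} and Theorem \ref{mirrorthm}, $U_j>0$ for $j\le N$. Since $\tau_j$ is bounded and $W$ vanishes at $0$ and $\pi$, integration by parts gives
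\begin{equation}\label{parts}
\int s\,(U_j-1)=-\frac{m_j}{2j+1},\qquad\text{and hence}\qquad m_j\le2(2j+1).
\end{equation}
By \eqref{theta} and Lemma \ref{rolling},
\begin{equation}\label{tau}
\tau_0=K\rho_0,\qquad \tau_j-\tau_{j-1}=2\bigl(\delta(\phi_j)-\delta(\phi)\bigr)+K\rho_j ,
\end{equation}
where $\rho_0=\frac12(a(\phi)-\alpha_0)\in[0,E/2]$ and $\rho_j=a(\phi_j)-\frac12(\alpha_{j-1}+\alpha_j)\in[0,E]$.

We estimate the sum of the integrals
$$I_j=\int\frac{s^2}{2D(s)}\,G_j$$
from both sides. For the circle $I_j=2c_j$, where $c_j=1/(4j^2-1)$ and $\sum_{j\geq1}c_j=1/2$.

\subsection*{The upper bound}
Multiply \eqref{mirrorineq} by $s^2/(2D(s))$, which is symmetric about $\pi/2$, and integrate. By Theorem \ref{mirrorthm},
$$\sum_{j=1}^NI_j\le\int\frac{s\,(k(x_0)+Kst)}{2D(s)}
=1+(k(x_0)-1)\int\frac{s}{2D(s)}-\frac K2\int\frac{s^2(s-t)}{D(s)}.$$
Since $0\le s^2(s-t)\le s^2-t^2$, we get from \eqref{E}
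\begin{equation}\label{upper}
\sum_{j=1}^NI_j\le1+\frac{k(x_0)-1}{0.99}+0.27\kappa E .
\end{equation}

\subsection*{The terms with $j\geq2$}
By \eqref{thetaprime}, $\Lambda_j=(2j+1)D(t_j)U_j/D(s)$. Substitute this in the second expression \eqref{G} and use $k_j\geq1$:
$$\frac{s^2}{2D(s)}\,G_j\geq c_j\,s\,\frac{W(\phi)\,H(t_{j-1},t_j)}{s_j\,U_{j-1}U_j},
\qquad H(u,v)=\frac{1+\frac12Ks_j(u+v)}{D(u)D(v)} .$$
We have $H(s_j,s_j)=1/D(s_j)$. On $[0,1]^2$ each partial derivative of $\log H$ is a sum of two terms of opposite signs, and is at most $2.03\kappa$ in absolute value. By Lemma \ref{rolling}, both $t_{j-1}$ and $t_j$ are within $E$ of $s_j$. So
$$H(t_{j-1},t_j)\geq e^{-4.06\kappa E}/D(s_j).$$
Apply the inequalities $e^z\geq1+z$ and $-\log U\geq1-U$:
$$\frac{s^2}{2D(s)}\,G_j\geq c_j\,s\Bigl[1-4.06\kappa E-\log\frac{W(\phi_j)}{W(\phi)}-(U_{j-1}-1)-(U_j-1)\Bigr].$$
By \eqref{concave} and \eqref{tau},
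$$-s\log\frac{W(\phi_j)}{W(\phi)}\geq-\frac12W'\,(\tau_j-\tau_{j-1}-K\rho_j).$$
Integrating and using \eqref{Wrho} and \eqref{parts}, we obtain
\begin{align*}
I_j&\geq c_j\Bigl[2-8.7\kappa E-\frac{m_j-m_{j-1}}2+\frac{m_{j-1}}{2j-1}+\frac{m_j}{2j+1}\Bigr]\\
&=c_j(2-8.7\kappa E)+\frac{m_{j-1}}{2(2j-1)^2}-\frac{m_j}{2(2j+1)^2}.
\end{align*}
The last two terms telescope; this is the reason for the choice of the weight. We have $\sum_{j=2}^Nc_j=\frac16-\frac1{2(2N+1)}$, and $m_N\le2(2N+1)$ by \eqref{parts}. Therefore
\begin{equation}\label{tail}
\sum_{j=2}^NI_j\geq\frac13+\frac{m_1}{18}-1.45\kappa E-\frac2{2N+1}.
\end{equation}

\subsection*{The first term}
This term provides a gain proportional to $E$. Put
$$\lambda=\log\frac st\geq0,\qquad \nu=\log\frac{D(s)}{D(t)} .$$
Both are bounded functions of $\phi$. Use the first expression \eqref{G}, with $J_1=2t/D(t)$ and $\Lambda_0=1$:
$$\frac{s^2}{2D(s)}\,G_1=\frac s4\,e^{\lambda-\nu}+\frac s{12}\,\frac{e^{\lambda}D(t)}{D(t_1)\,U_1}.$$
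By Lemma \ref{rolling}, both $t$ and $t_1$ lie in $[s_1-E,s_1]$. So $D(t)/D(t_1)\geq e^{-2.03\kappa E}$. The same two elementary inequalities and \eqref{parts} give
\begin{equation}\label{first}
I_1\geq\frac23+\int s\Bigl(\frac\lambda3-\frac\nu4\Bigr)+\frac{m_1}{36}-0.34\kappa E .
\end{equation}

It remains to bound $m_1$. By \eqref{tau}, $\tau_1=2(\delta(\phi_1)-\delta(\phi))+K(\rho_0+\rho_1)$. Since $s_1\geq t$ and $uD(u)$ increases on $[0,1]$, we have $W(\phi_1)\geq tD(t)$. So \eqref{concave} and \eqref{Wrho} yield
\begin{equation}\label{m1}
m_1\geq2\int s\log\frac{W(\phi_1)}{W(\phi)}-1.52\kappa E\geq-2\int s(\lambda+\nu)-1.52\kappa E .
\end{equation}

\subsection*{End of the proof}
Add \eqref{tail} and \eqref{first}. The coefficient of $m_1$ is $1/12$, so \eqref{m1} gives
$$\sum_{j=1}^NI_j\geq1+\frac16\int s\lambda-\frac5{12}\int s\nu-1.92\kappa E-\frac2{2N+1}.$$
Now $s\lambda\geq s-t\geq\frac12(s^2-t^2)$ and $|\nu|\le\kappa(s^2-t^2)/0.99$. By \eqref{E},
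$$\frac16\int s\lambda\geq0.04E,\qquad \frac5{12}\int s|\nu|\le0.22\kappa E .$$
Comparing with \eqref{upper} we conclude that
$$\frac{k(x_0)-1}{0.99}\geq0.04E-2.41\kappa E-\frac2{2N+1}\geq0.015E-\frac1N .$$
Hence $k(x_0)\geq1+E/100-1/N$, and Theorem \ref{effective} is proved. \qed

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $x_0$ be a pole with $k(x_0)=k_0$. By Theorem \ref{equivalent}, the hypothesis of Theorem \ref{effective} holds for every $N$. Letting $N\to\infty$ we get $A\geq A_0$. The table lies in the disc $B_{x_0}$ of area $A_0$, so it coincides with this disc.

In case (a) of the corollary, $x_0$ is a pole because orbits on continuous non-contractible invariant curves are maximizing and have no conjugate points (see \cite{Ba1,B2}). In case (b) it is a pole by Theorem \ref{equivalent}.
\end{proof}

\end{document}
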